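\documentclass[10pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{na}[theorem]{}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{DCoh}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\RG}{R\Gamma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\A}{\mathcal A}
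\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\isoto}{\stackrel{\sim}{\longrightarrow}}

\begin{document}

\title{A kernel theorem for motives of coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The localizing motive of a dg category determines its algebraic $K$-theory, its Hochschild homology and all similar invariants. Morphisms out of the motive of a smooth and proper category are given by the $K$-theory of integral kernels, but for other sources they are known in few cases. We compute them when the source is the bounded derived category of coherent sheaves on an arbitrarily singular variety $X$ in characteristic zero, and the target is the category of perfect complexes on a variety $Y$. For proper $X$ the answer is $K(X\times Y)$. In particular, the $K$-homology of coherent sheaves is the $K$-theory of perfect complexes. For open $X$ the answer is $K$-theory with compact supports. The statement cannot be extended to coherent targets: already for the dual numbers, there are morphisms of motives that no kernel represents.
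\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motives and integral transforms}

Localizing motives were introduced by Tabuada and developed in \cite{CT1,CT2,BGT}. They form the target of a universal functor $U$ on small stable categories that preserves filtered colimits and turns Verdier quotients into cofibers. The mapping spectra
\[
\KK(\C,\D)=\operatorname{map}_{\Mot}(U(\C),U(\D))
\]
are an algebraic counterpart of Kasparov's bivariant theory. Computing them is a basic problem of the subject; see the introduction of \cite{E2}.

\begin{remark}[Conventions]
We work over a field $k$ of characteristic zero. Schemes are separated and of finite type over $k$, and need not be reduced. Small categories are $k$-linear, stable and idempotent complete. Functors are exact and $k$-linear, all operations are derived, and gradings are homological. We write $K$ for nonconnective $K$-theory, and $\Perf X\subset\Coh X\subset\QC(X)$ for perfect, bounded coherent and quasi-coherent complexes.
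\end{remark}

A functor $\C\to\D$ induces a morphism of motives, and this construction extends to a map of spectra
\[
K(\Fun(\C,\D))\longrightarrow\KK(\C,\D).
\]
It is an equivalence when $\C$ is smooth and proper, since $U(\C)$ is then dualizable \cite{CT2}.

A singular proper scheme $X$ has two natural derived categories, and each has only one of these two properties: $\Perf X$ is proper, while $\Coh X$ is smooth. Efimov \cite[\S10]{E2} treated the first, proving that
\begin{equation}\label{eq:efimov}
\KK(\Perf X,\Perf k)\simeq K(\Coh X).
\end{equation}
He also showed that the second is a new kind of object. The motive of $\Coh(\Spec\mathbb Q[\epsilon]/\epsilon^2)$ is not in the localizing subcategory generated by motives of connective rings. This leaves the following question.
\begin{center}
{\em What are the morphisms out of the motive of $\Coh X$?}
\end{center}
Our main theorem, proved in Section~\ref{sec:coh}, answers it when the target is a category of perfect complexes.

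\begin{theorem}\label{thm:main}
Let $X$ be a proper scheme and $Y$ any scheme. Then integral transforms induce an equivalence
\[
\Phi\colon K(X\times Y)\isoto\KK(\Coh X,\Perf Y).
\]
\end{theorem}

\begin{remark}
One has $\Fun(\Coh X,\Perf Y)\simeq\Perf(X\times Y)$ by Lemma~\ref{lem:kernels}. So the theorem says that morphisms of motives are the $K$-theory of functors, exactly as for a smooth and proper source.
\end{remark}

\begin{remark}
The case $Y=\Spec k$ has the following consequences.
\begin{enumerate}
\item Together with \eqref{eq:efimov}, it gives a form of Poincar\'e duality for singular proper schemes. The $K$-homology of each derived category is the $K$-theory of the other:
\[
\KK(\Coh X,\Perf k)\simeq K(\Perf X),\qquad \KK(\Perf X,\Perf k)\simeq K(\Coh X).
\]
\item The spectrum $K(X)$, including its negative homotopy groups, depends only on the motive of $\Coh X$.
\item By d\'evissage, the map $U(\Coh X_\red)\to U(\Coh X)$ induces an equivalence on morphisms \emph{from} the unit motive. On morphisms \emph{to} the unit it induces $K(X)\to K(X_\red)$. Relative $K$-theory therefore obstructs d\'evissage for motives.
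\end{enumerate}
\end{remark}

Part of the same argument applies to finite-dimensional algebras (Corollary~\ref{cor:fd}).

\subsection{Open varieties}

The morphisms can also be computed when $X$ is not proper.

\begin{theorem}\label{thm:open}
Let $X$ be an open subscheme of a proper scheme $\overline X$, and let $Z_n$ be the infinitesimal neighborhoods of its complement. For every scheme $Y$ there is an equivalence
\[
\KK(\Coh X,\Perf Y)\simeq\fib\Bigl(K(\overline X\times Y)\longrightarrow\lim_nK(Z_n\times Y)\Bigr).
\]
\end{theorem}

\begin{remark}
The right side is $K$-theory with compact supports in the direction of $X$. For smooth $X$ with a smooth compactification, Efimov identifies $K$-homology with such a theory over any noetherian base ring, and he sketches how to dispense with the smooth compactification \cite[\S10]{E2}. What is new here is that $X$ may be singular.
\end{remark}

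\subsection{Coherent targets}

The restriction on the target in Theorem~\ref{thm:main} is necessary. In Section~\ref{sec:dual} we prove the following.

\begin{theorem}\label{thm:fail}
Let $k=\mathbb Q$ and $X=\Spec k[\epsilon]/\epsilon^2$. Then $K_0(\Fun(\Coh X,\Coh X))$ is countable, while $\pi_0\KK(\Coh X,\Coh X)$ is uncountable.
\end{theorem}

\subsection{Approximating categories}

All three theorems come from one calculation, made in Section~\ref{sec:smooth}. Let $\Q$ be a smooth connective algebra with coherent homology on a proper scheme. The $t$-structure presents its category of coherent modules as a colimit along the Postnikov tower of $\Q$, and smoothness forces long transition maps in that tower to be of trace class. It follows that morphisms out of $U(\Coh\Q)$ are given by the $K$-theory of the tower. The limit converges to the $K$-theory of $\Q$ when the coefficients are $\Perf Y$, and Theorem~\ref{thm:fail} comes from coefficients for which it does not.

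Several ingredients are borrowed. Computing morphisms of motives from trace-class transition maps is Efimov's method \cite{E2}. The passage from smooth algebras to singular schemes through Auslander algebras and blow-ups follows Kuznetsov--Lunts \cite{KL} and Efimov \cite{E1}. It can be carried out here because the localization sequence for coherent sheaves is dual to the pro-descent theorem of Kerz--Strunk--Tamme \cite{KST}. We use resolution of singularities, and we make no claim in positive characteristic.

\section{Preliminaries}

\subsection{Motives and pairs}

A sequence $\C'\to\C\to\C''$ of small categories is \emph{exact} if $\C'$ is a thick subcategory of $\C$ and $\C''$ is the idempotent completion of the Verdier quotient. Tensoring with a small category preserves exact sequences. We use three properties of the functor $U$ and its presentable stable target $\Mot$, from \cite{CT1,CT2} (see also \cite{BGT,E2}):
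\begin{enumerate}
\item $U$ preserves filtered colimits and sends exact sequences to cofiber sequences;
\item $U$ is symmetric monoidal, with unit $\one=U(\Perf k)$;
\item there is a natural equivalence $\operatorname{map}(\one,U(\D))\simeq K(\D)$.
\end{enumerate}

\begin{defn}
A \emph{pair} $(\C,\cP)$ consists of two small categories and a functor $\langle-,-\rangle\colon\cP\otimes\C\to\Perf k$. A morphism $(\C,\cP)\to(\C',\cP')$ consists of functors $f\colon\C\to\C'$ and $g\colon\cP'\to\cP$ and an equivalence $\langle g-,-\rangle\simeq\langle-,f-\rangle$.
\end{defn}

The pairing gives a morphism $\ev\colon U(\cP)\otimes U(\C)\to\one$. Contracting with it defines
\[
\Phi\colon K(\cP\otimes\D)=\operatorname{map}(\one,U(\cP)\otimes U(\D))\longrightarrow\KK(\C,\D),
\]
which is a natural transformation of contravariant functors of the pair.

\begin{lemma}\label{lem:exact}
Let $(\C',\cP')\to(\C,\cP)\to(\C'',\cP'')$ be morphisms of pairs such that $\C'\to\C\to\C''$ and $\cP''\to\cP\to\cP'$ are exact. Then $\Phi$ is a map between the two resulting fiber sequences.
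\end{lemma}

\begin{proof}
Zero functors have contractible spaces of automorphisms. Hence the composite factors through the pair $(0,0)$ in an essentially unique way. Apply $\Phi$ to the resulting square of pairs.
\end{proof}

\subsection{Algebras and sheaves}

For a dg algebra $R$, let $\Perf R$ denote the perfect right modules and $\Fin R$ the left modules with finite-dimensional total homology. The pairing $P\otimes_RM$ makes $(\Fin R,\Perf R)$ a pair. A homomorphism $R\to S$ gives a morphism $(\Fin S,\Perf S)\to(\Fin R,\Perf R)$ by restriction and induction.

Recall that $R$ is \emph{smooth} if it is perfect as a bimodule over itself. In that case every $M\in\Fin R$ is perfect, because $M=R\otimes_RM$ lies in the thick subcategory generated by $R\otimes_kM$.

To pass between algebras and sheaves we use two results of Ben-Zvi, Nadler and Preygel.

\begin{theorem}[{\cite[Theorems 1.1.3 and 1.2.4]{BNP}}]\label{thm:bnp}
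Let $X$ be a proper scheme and $Y$ any scheme.
\begin{enumerate}
\item An object $F\in\QC(X)$ lies in $\Coh X$ if and only if $\RG(X,P\otimes F)$ has finite-dimensional total homology for every $P\in\Perf X$.
\item Integral transforms identify $\Fun(\Coh X,\Coh Y)$ with the category of almost perfect complexes on $X\times Y$ of finite Tor-dimension over $X$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:kernels}
For $X$ proper, integral transforms give an equivalence $\Perf(X\times Y)\simeq\Fun(\Coh X,\Perf Y)$.
\end{lemma}

\begin{proof}
Exterior products generate $\Perf(X\times Y)$, so a perfect kernel sends $\Coh X$ into $\Perf Y$. Conversely, a functor $\Coh X\to\Perf Y$ has an almost perfect kernel by Theorem~\ref{thm:bnp}(2). Evaluating on the residue fields of closed points of $X$ shows that this kernel has a bounded derived fiber at every closed point of $X\times Y$. It is therefore perfect.
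\end{proof}

For a connective associative algebra $\A$ in $\QC(X)$, write $\Perf\A$ for the compact right modules and $\Coh\A$ for the left modules whose underlying complex is in $\Coh X$.

\begin{example}\label{ex:sheaves}
Let $X$ be proper. The pairing $\RG(X,P\otimes_\A M)$ makes $(\Coh\A,\Perf\A)$ a pair. Fix a compact generator $G$ of $\QC(X)$ \cite{BvdB}, and set
\[
R(\A)=\End_\A(G\otimes\A).
\]
The right module $G\otimes\A$ and the left module $\A\otimes G^\vee$ are compact generators. So right and left $\A$-modules are identified with right and left $R(\A)$-modules, the latter by $M\mapsto\RG(X,G\otimes M)$. By Theorem~\ref{thm:bnp}(1), this gives an equivalence of pairs, natural in $\A$,
\[
(\Coh\A,\Perf\A)\simeq(\Fin R(\A),\Perf R(\A)).
\]
The same argument on $X\times X$ identifies finite-dimensional $R(\A)$-$R(\B)$-bimodules with $\Coh(\A\boxtimes\B^\op)$. We call $\A$ \emph{smooth} if $R(\A)$ is smooth over $k$.
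\end{example}

\begin{example}
The pair $(\Coh X,\Perf X)$ is a functor of the proper scheme $X$, through $f_*$ and $f^*$. Indeed, these two functors are dual for the self-duality of $\QC$ given by $\RG(-\otimes-)$. Since $\Perf X\otimes\Perf Y=\Perf(X\times Y)$, we obtain the map of Theorem~\ref{thm:main}, naturally in $X$.
\end{example}

\section{Morphisms out of smooth algebras}\label{sec:smooth}

\begin{na}
In this section $X$ is a proper scheme, and $\Q$ is a smooth connective algebra in $\QC(X)$ with coherent homology sheaves. Infinitely many of these sheaves may be nonzero. We write $\Q_n=\tau_{\le n}\Q$ for the Postnikov tower of algebras.
\end{na}

The aim of the section is the following result.

\begin{theorem}\label{thm:smooth}
For every small category $\D$ there is an equivalence
\[
\KK(\Coh\Q,\D)\simeq\lim_nK(\Perf\Q_n\otimes\D),
\]
under which $\Phi$ becomes the canonical map from $K(\Perf\Q\otimes\D)$ to the limit. If $\D=\Perf Y$ for a scheme $Y$, then $\Phi$ is an equivalence.
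\end{theorem}

We prepare the proof with four lemmas. The first says that a bounded module only sees a finite stage of the tower.

\begin{lemma}\label{lem:colim}
Let $\A\to\A_m$ be compatible maps from a connective algebra to a tower of connective algebras on a scheme $W$. Suppose that the fiber $I_m$ of $\A\to\A_m$ lies in degrees $>m$. Then restriction is an equivalence
\[
\colim_m\Coh\A_m\isoto\Coh\A.
\]
\end{lemma}

\begin{proof}
Let $M,N\in\Coh\A_{m_0}$, with $M$ in degrees $\ge a$ and $N$ in degrees $\le b$. For $m\ge m_0$ we have
\[
\RHom_\A(M,N)=\RHom_{\A_m}(\A_m\otimes_\A M,N).
\]
On underlying $\A$-modules, the counit $\A_m\otimes_\A M\to M$ is split by the unit. So its fiber is $I_m\otimes_\A M[1]$, which lies in degrees $>m+a$. Consequently the cone of $\RHom_{\A_m}(M,N)\to\RHom_\A(M,N)$ lies in degrees $<b-a-m$. Letting $m$ grow proves full faithfulness.

Every $\A_m$ has the same $H_0$ as $\A$. The essential image therefore contains the heart of the bounded $t$-structure on $\Coh\A$, and so it is everything.
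\end{proof}

\begin{defn}
A homomorphism of dg algebras $R\to S$ is of \emph{trace class} if the $R$-$S$-bimodule $S$ is isomorphic to the image of an object $c\in\Fin R\otimes\Perf S$ under the exterior product.
\end{defn}

\begin{lemma}\label{lem:trace}
For each $n$ there is an $m\ge n$ such that $R(\Q_m)\to R(\Q_n)$ is of trace class.
\end{lemma}

\begin{proof}
Put $R=R(\Q)$ and $S=R(\Q_n)$. Since $\Q_n$ is bounded and coherent, $S$ has finite-dimensional total homology.

\medskip
\noindent{\it The map $R\to S$ is of trace class.} Let $\mathcal T$ be the category of perfect left $R$-modules. As $R$ is smooth, $\Fin R$ is a thick subcategory of $\mathcal T$. Thus there is an exact sequence
\[
\Fin R\otimes\Perf S\longrightarrow\mathcal T\otimes\Perf S\longrightarrow(\mathcal T/\Fin R)\otimes\Perf S.
\]
The middle term is the category of perfect $R$-$S$-bimodules. It contains $S=R\otimes_RS$, because $R$ is a perfect bimodule over itself.

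The ind-completion of the last term is the category of right $S$-modules in $\operatorname{Ind}(\mathcal T/\Fin R)$, and forgetting the $S$-action is conservative. As a left $R$-module, $S$ lies in $\Fin R$. So the bimodule $S$ maps to zero in the last term, and it comes from an object $c\in\Fin R\otimes\Perf S$.

\medskip
\noindent{\it Descent to a finite stage.} By Lemma~\ref{lem:colim} and Example~\ref{ex:sheaves},
\[
\Fin R\otimes\Perf S=\colim_m\,\Fin R(\Q_m)\otimes\Perf S.
\]
Hence $c$ lifts to some stage $m\ge n$. The image of this lift and the bimodule $S$ are two objects of $\Coh(\Q_m\boxtimes\Q_n^\op)$ that become isomorphic in $\Coh(\Q\boxtimes\Q_n^\op)$. By Lemma~\ref{lem:colim} on $X\times X$, they are isomorphic once $m$ is increased.
\end{proof}

\begin{lemma}\label{lem:interleave}
If $R\to S$ is of trace class, there is a map $\Psi$ making both triangles commute on homotopy groups:
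\[
\xymatrix{
K(\Perf R\otimes\D)\ar[r]^-{\Phi_R}\ar[d]&\KK(\Fin R,\D)\ar[d]\ar[dl]_-{\Psi}\\
K(\Perf S\otimes\D)\ar[r]_-{\Phi_S}&\KK(\Fin S,\D).
}
\]
\end{lemma}

\begin{proof}
The object $c$ defines a morphism $[c]\colon\one\to U(\Fin R)\otimes U(\Perf S)$. Induction is the functor $P\mapsto P\otimes_RS$, and restriction is the functor $M\mapsto S\otimes_SM$. Both are thus obtained by pairing with $c$. Suppressing symmetries of the tensor product, we get
\[
U(\mathrm{ind})=(\ev_R\otimes1)\circ(1\otimes[c]),\qquad
U(\mathrm{res})=(1\otimes\ev_S)\circ([c]\otimes1).
\]
Define $\Psi(\alpha)=(\alpha\otimes1)\circ[c]$. For $x\colon\one[i]\to U(\Perf R)\otimes U(\D)$, the first identity gives $\Psi\Phi_R(x)=(U(\mathrm{ind})\otimes1)\circ x$. For $\alpha\colon U(\Fin R)[i]\to U(\D)$, the second gives $\Phi_S\Psi(\alpha)=\alpha\circ U(\mathrm{res})$.
\end{proof}

Only the last lemma depends on the choice of coefficients.

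\begin{lemma}\label{lem:converge}
For every scheme $Y$, the map $K(\Perf\Q\otimes\Perf Y)\to\lim_nK(\Perf\Q_n\otimes\Perf Y)$ is an equivalence.
\end{lemma}

\begin{proof}
The categories in question consist of the compact modules over $\A=\Q\boxtimes\cO_Y$ and over $\tau_{\le n}\A=\Q_n\boxtimes\cO_Y$ on $X\times Y$. For any algebra $\B$ on $X\times Y$, the presheaf $V\mapsto K(\Perf\B|_V)$ satisfies Zariski descent. This is the argument of \cite{TT}: modules supported on a closed subset are generated by the objects $P\otimes\B$ with $P$ perfect and supported there, so the localization sequences give Mayer--Vietoris squares.

Cover $X\times Y$ by $r$ affine opens. Their intersections are affine. On each of them, $\A\to\tau_{\le n}\A$ is a map of connective ring spectra whose fiber lies in degrees $>n$. The fiber of the induced map on nonconnective $K$-theory then also lies in degrees $>n$. This is Waldhausen's connectivity estimate, in the form of \cite[Lemma 2.4]{LT}.

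By descent, the fiber of $K(\Perf\A)\to K(\Perf\tau_{\le n}\A)$ lies in degrees $>n-r$. The limit of these fibers is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Lemmas~\ref{lem:trace} and~\ref{lem:interleave}, the map of towers
\[
\Phi\colon K(\Perf\Q_n\otimes\D)\longrightarrow\KK(\Coh\Q_n,\D)
\]
is a pro-isomorphism on each homotopy group. It thus induces isomorphisms on $\lim$ and $\lim^1$, and hence an equivalence on limits. Since $U$ preserves filtered colimits, Lemma~\ref{lem:colim} identifies the limit on the right with $\KK(\Coh\Q,\D)$. The description of $\Phi$ follows from its naturality, and the last assertion is Lemma~\ref{lem:converge}.
\end{proof}

\section{Morphisms out of coherent sheaves}\label{sec:coh}

\begin{na}
We now prove Theorems~\ref{thm:main} and~\ref{thm:open}. There are two steps. In \S\ref{ssec:corner} we treat corners of smooth algebras, which covers every proper scheme with smooth reduction. In \S\ref{ssec:blowup} we reach the general case by blowing up.
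\end{na}

\subsection{Corners of smooth algebras}\label{ssec:corner}

Let $X$ be a proper scheme and $\B$ a smooth coherent sheaf of $\cO_X$-algebras. Let $e$ be an idempotent global section of $\B$, and put $\A=e\B e$.

The functor $-\otimes_\A e\B$ embeds right $\A$-modules fully faithfully into right $\B$-modules. It is $\QC(X)$-linear, and its right adjoint $M\mapsto Me$ preserves colimits. The quotient category is the category of modules over the derived quotient algebra (compare \cite{BCL})
\[
\Q=\cone(\B e\otimes_\A e\B\longrightarrow\B).
\]
This formula shows that $\Q$ is connective with coherent homology. We have $\Q\otimes_\B\Q\simeq\Q$, so the diagonal bimodule of $R(\Q)$ is induced from that of $R(\B)$. Hence $\Q$ is smooth, and Section~\ref{sec:smooth} applies to it.

\begin{prop}\label{prop:corner}
For every small category $\D$ there is a fiber sequence
\[
\KK(\Coh\A,\D)\longrightarrow K(\Perf\B\otimes\D)\longrightarrow\lim_nK(\Perf\Q_n\otimes\D).
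\]
For every scheme $Y$, the map $\Phi\colon K(\Perf\A\otimes\Perf Y)\to\KK(\Coh\A,\Perf Y)$ is an equivalence.
\end{prop}

\begin{proof}
Passing to compact objects gives an exact sequence \cite{Ne}
\[
\Perf\A\longrightarrow\Perf\B\longrightarrow\Perf\Q.
\]
Since $\Q\otimes_\B\Q\simeq\Q$, left $\Q$-modules form the full subcategory of left $\B$-modules $M$ with $\B e\otimes_\A eM=0$. This condition is equivalent to $eM=0$.

The functor $M\mapsto eM$ exhibits coherent $\A$-modules as a Serre quotient of coherent $\B$-modules. The bounded derived category of a Serre quotient is the Verdier quotient by the complexes with homology in the kernel \cite[Theorem 3.2]{Mi}. We obtain a second exact sequence
\[
\Coh\Q\longrightarrow\Coh\B\longrightarrow\Coh\A.
\]
The identity $(P\otimes_\A e\B)\otimes_\B M=P\otimes_\A eM$ shows that the two sequences define morphisms of pairs. Lemma~\ref{lem:exact} gives a map of fiber sequences
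\[
\xymatrix{
K(\Perf\A\otimes\D)\ar[r]\ar[d]&K(\Perf\B\otimes\D)\ar[r]\ar[d]&K(\Perf\Q\otimes\D)\ar[d]\\
\KK(\Coh\A,\D)\ar[r]&\KK(\Coh\B,\D)\ar[r]&\KK(\Coh\Q,\D).
}
\]
The Postnikov tower of $\B$ is constant, so the middle arrow is an equivalence by Theorem~\ref{thm:smooth}. Applying the same theorem to $\Q$ proves both assertions.
\end{proof}

\begin{corollary}\label{cor:fd}
Let $A$ be a finite-dimensional $k$-algebra. Then $K(A)\simeq\KK(D^b(A\text{\rm-mod}),\Perf k)$.
\end{corollary}

\begin{proof}
By \cite{Au}, we have $A=eBe$ for a finite-dimensional algebra $B$ of finite global dimension. Such an algebra is smooth because $k$ is perfect. Apply the proposition with $X=Y=\Spec k$.
\end{proof}

\begin{corollary}\label{cor:nil}
Theorem~\ref{thm:main} holds when $X_\red$ is smooth.
\end{corollary}

\begin{proof}
Kuznetsov and Lunts \cite[\S5]{KL} attach to the nilradical of $X$ a coherent sheaf of algebras $\B$, its Auslander algebra. It has an idempotent $e$ with $e\B e=\cO_X$, and they prove that its derived category is smooth when $X_\red$ is smooth. Apply the proposition.
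\end{proof}

\subsection{Descent for blow-ups}\label{ssec:blowup}

Let $f\colon X'\to X$ be a morphism of proper schemes which is an isomorphism over the complement of a closed subscheme $Z\subset X$. Let $Z_n$ be the infinitesimal neighborhoods of $Z$, and put $Z'_n=Z_n\times_XX'$. A contravariant functor $F$ from proper schemes to spectra \emph{satisfies descent for blow-ups} if, for all such data, the square
\[
\xymatrix{
F(X)\ar[r]\ar[d]&F(X')\ar[d]\\
\lim_nF(Z_n)\ar[r]&\lim_nF(Z'_n)
}
\]
is cartesian.

Kerz, Strunk and Tamme prove that, for noetherian schemes, the total fibers of the corresponding squares of $K$-theory spectra have pro-zero homotopy groups \cite[Theorem A]{KST}. Applied to $X'\times Y\to X\times Y$, their theorem shows that $K(-\times Y)$ satisfies descent for blow-ups. For the other side of Theorem~\ref{thm:main}, descent is a consequence of localization.

\begin{lemma}\label{lem:descent}
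For every small category $\D$ there is a fiber sequence
\[
\KK(\Coh(X\setminus Z),\D)\longrightarrow\KK(\Coh X,\D)\longrightarrow\lim_n\KK(\Coh Z_n,\D).
\]
Moreover, $\KK(\Coh(-),\D)$ satisfies descent for blow-ups.
\end{lemma}

\begin{proof}
The abelian category of coherent sheaves supported on $Z$ is the union of the categories of coherent sheaves on the $Z_n$. By the Artin--Rees lemma, its bounded derived category is the kernel of the localization $\Coh X\to\Coh(X\setminus Z)$; see \cite[\S1.15]{Ke}. This gives an exact sequence
\[
\colim_n\Coh Z_n\longrightarrow\Coh X\longrightarrow\Coh(X\setminus Z),
\]
and applying $\KK(-,\D)$ proves the first assertion.

The functor $f_*$ maps the exact sequence for $X'$ to the one for $X$. It is an equivalence on the third terms, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $Y$, and let $F(X)$ be the fiber of $\Phi\colon K(X\times Y)\to\KK(\Coh X,\Perf Y)$. By the above, $F$ satisfies descent for blow-ups. We show that $F(X)=0$ by induction on $d=\dim X$. If $d\le0$, then $X_\red$ is smooth and Corollary~\ref{cor:nil} applies. Suppose that $d>0$.

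\medskip
\noindent{\it Choice of a blow-up.} By resolution of singularities \cite{Hi}, there is a nowhere dense closed subscheme $Z\subset X_\red$ whose blow-up is smooth. View $Z$ as a closed subscheme of $X$, and let $X'$ be the blow-up of $X$ along $Z$.

The exceptional locus is a Cartier divisor, so its complement is dense in $X'$. The strict transform of $X_\red$ contains the points of this complement, and therefore has the same underlying space as $X'$. It is the blow-up of $X_\red$ along $Z$, so it is smooth and equals $X'_\red$. Corollary~\ref{cor:nil} gives $F(X')=0$.

\medskip
\noindent{\it The inductive step.} All the $Z_n$ and $Z'_n$ are proper of dimension less than $d$, so $F$ vanishes on them. Descent now gives $F(X)\simeq F(X')=0$.
\end{proof}

\subsection{Complements: compact supports}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Apply the fiber sequence of Lemma~\ref{lem:descent} to $\overline X$ and the complement of $X$, with $\D=\Perf Y$. By Theorem~\ref{thm:main} and the naturality of $\Phi$, its second map is identified with $K(\overline X\times Y)\to\lim_nK(Z_n\times Y)$.
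\end{proof}

\section{The dual numbers}\label{sec:dual}

\begin{na}
In this section $k=\mathbb Q$, $A=k[\epsilon]/\epsilon^2$ and $X=\Spec A$. We write $k\langle v\rangle$ for the free associative graded algebra on a generator $v$, with zero differential.
\end{na}

We first make Proposition~\ref{prop:corner} explicit. The category $\Coh X$ is generated by $k$, whose Ext-algebra is free on one class. Thus $\Coh X\simeq\Perf k\langle y\rangle$ with $|y|=-1$.

Let $B=\End_A(A\oplus k)$, the ordinary endomorphism algebra, and let $e$ be the projection onto $A$. Then $B$ is the path algebra of a quiver with two vertices and one arrow in each direction, modulo the single relation that the composite $k\to A\to k$ vanishes. This relation does not overlap with itself. So $B$ has a finite free dg model, obtained by adjoining one loop $u$ of degree $1$ whose differential is the relation. In particular $B$ is smooth. The derived quotient by $e$ is obtained by deleting the vertex $e$ from this model, so
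\[
\Q=k\langle u\rangle,\qquad\Q_n=k\langle u\rangle/u^{n+1}.
\]
The close relation between the $K$-theory of this tensor algebra and that of the dual numbers appears in \cite{LM}.

\begin{lemma}\label{lem:uncountable}
The group $\lim_nK_1(\Q_n\otimes k\langle y\rangle)$ is uncountable.
\end{lemma}

\begin{proof}
The element $x=u\otimes y$ has degree zero, and defines compatible homomorphisms $k[x]/x^{n+1}\to\Q_n\otimes k\langle y\rangle$. Taking classes of units gives a homomorphism
\[
1+xk[[x]]\longrightarrow\lim_nK_1(\Q_n\otimes k\langle y\rangle).
\]
We claim that a series $f=1+cx^j+\cdots$, with $c\ne0$ and $j$ odd, has nonzero image.

Take $n=j$, and write $\mathsf B$ for Connes's operator. The Dennis trace of $f$ in $\HH_1(k[x]/x^{j+1})$ is $df/f=c\,\mathsf B(x^j)$. Under the K\"unneth isomorphism, its image in $\HH_*(\Q_j)\otimes\HH_*(k\langle y\rangle)$ is
\begin{equation}\label{eq:class}
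\pm c\,\bigl(\mathsf B(u^j)\otimes y^j\pm u^j\otimes\mathsf B(y^j)\bigr).
\end{equation}
In weight $j$, the Hochschild complexes of $\Q_j$ and $k\langle u\rangle$ agree. For an odd generator $v$, the weight $j$ part of $\HH_*(k\langle v\rangle)$ is computed by the two-term complex $1-\sigma$ on the line $kv^{\otimes j}$. Here $\sigma$ is the cyclic permutation, which acts by $(-1)^{j-1}$, and $\mathsf B$ is its norm. For odd $j$, the classes $v^j$ and $\mathsf B(v^j)$ therefore form a basis. So \eqref{eq:class} is nonzero, which proves the claim.

Finally, consider the products $\prod_{j\text{ odd}}(1+x^j)^{a_j}$ with $a_j\in\{0,1\}$. The ratio of two distinct such products is a series of the form just considered. Hence these uncountably many products have distinct images.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
A functor $\Perf k\langle y\rangle\to\Coh X$ is determined by an object of $\Coh X$ and an endomorphism of degree $-1$. Since $k$ is countable, there are countably many of these up to isomorphism. So $K_0(\Fun(\Coh X,\Coh X))$ is countable.

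On the other hand, Proposition~\ref{prop:corner} gives an exact sequence
\[
K_1(B\otimes k\langle y\rangle)\longrightarrow\pi_1\lim_nK(\Q_n\otimes k\langle y\rangle)\longrightarrow\pi_0\KK(\Coh X,\Coh X).
\]
The first term is a $K$-group of a countable dg algebra, so it is countable. By the Milnor sequence, the second term surjects onto the group of Lemma~\ref{lem:uncountable}. The third term is therefore uncountable.
\end{proof}

\end{document}
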